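# Probability that $n$ points are in convex position in a convex polygon: a random walk proof

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $\mathbb P_K(n)$ be the probability that $n$ independent uniform points of a convex polygon $K$ are in convex position. Morin [10] found an asymptotic equivalent of $\mathbb P_K(n)$. We give a short proof of his result. Up to an explicit factor, $\mathbb P_K(n)$ is the expectation of a fixed function of a random walk, and a local limit theorem gives the equivalent. We also treat the borderline polygons for which the formula of [10] has to be modified.

## 1. Introduction

For a convex polygon $K$ with non-empty interior, let $\mathsf{Vol}_K(n)$ be the Lebesgue measure of the set of $n$-tuples of points of $K$ in convex position. The probability we study is
$$\mathbb P_K(n)=\mathsf{Vol}_K(n)/\mathsf{Area}(K)^n .$$

**Notation.** The vertices of $K$ are $\mathsf v_1,\dots,\mathsf v_\kappa$, counterclockwise, and indices are read modulo $\kappa$. The $j$th side $[\mathsf v_j,\mathsf v_{j+1}]$ has length $r_j$, unit direction $\tau_j$ and outer unit normal $\nu_j$. The interior angle at $\mathsf v_{j+1}$ is $\theta_j$. We define a symmetric $\kappa\times\kappa$ matrix $L$ by
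$$(L\ell)_j=\frac{\ell_{j-1}}{\sin\theta_{j-1}}+(\cot\theta_{j-1}+\cot\theta_j)\,\ell_j+\frac{\ell_{j+1}}{\sin\theta_j}.$$
Inequalities between vectors are coordinatewise. The letters $C,\varepsilon$ denote positive constants that do not depend on $n$.

The growth rate of $\mathbb P_K(n)$ involves the affine perimeter $\mathrm{AP}$, the total affine length of the boundary of a convex set. We need two facts about it.

* (Blaschke [7]) A convex arc that lies in a triangle of area $T$ and joins two of its vertices has affine length at most $2T^{1/3}$. Equality holds for the parabola arc tangent to the two other sides.
* (Bárány [1]) Exactly one convex subset of $K$ has maximal affine perimeter. It is denoted by $\mathsf{Dom}(K)$, and its affine perimeter by $\mathrm{AP}^*(K)$.

Let $\mathcal T$ be the set of indices of the sides touched by $\mathsf{Dom}(K)$. As in [10], we write $K\in\mathbf P^{\mathcal T}$ when all sides are touched.

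### 1.1 The result for $K\in\mathbf P^{\mathcal T}$

Let $\mathsf p_j$ be the contact point on the $j$th side, and let $T_j$ be the area of the triangle $\mathsf p_j\mathsf v_{j+1}\mathsf p_{j+1}$. Put
$$f_j=(2T_j)^{1/3},\quad g_j=\frac{f_j}{\sum_i f_i},\quad w_j=\frac{g_j}{g_{j-1}+g_j},\quad \beta_j=\frac{g_{j-1}+g_j}{r_j},\quad m=L\beta. \tag{1}$$
Let $\mathsf d_K$ be the determinant of the quadratic form
$$Q(x_1,\dots,x_{\kappa-1})=\sum_{j=1}^\kappa\left(\frac{x_j^2}{g_j}+\frac{(x_{j-1}+x_j)^2}{g_{j-1}+g_j}\right),\qquad x_\kappa:=-x_1-\dots-x_{\kappa-1}.$$
The matrix of $Q$ is the one called $\Sigma_K^{-1}$ in [10].

**Theorem 1.1.** *Let $K\in\mathbf P^{\mathcal T}$. Then $m\ge0$, and $f$ is the only positive solution of*
$$f_j(f_{j-1}+f_j)(f_j+f_{j+1})=r_jr_{j+1}\sin\theta_j,\qquad 1\le j\le\kappa. \tag{2}$$
*If no $m_j$ vanishes, then as $n\to\infty$,*
$$\mathbb P_K(n)\sim C_K\,\frac{e^{2n}}{4^n}\,\frac{\mathrm{AP}^*(K)^{3n}}{\mathsf{Area}(K)^n\,n^{2n+\kappa/2}},\qquad C_K=\frac1{(2\pi)^{\kappa/2}\sqrt{\mathsf d_K}}\prod_{j=1}^\kappa\frac1{\sqrt{w_j}\,m_j\,r_j\sin\theta_j}.$$

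**Remark 1.2.** This is the main result of [10] (Theorem 1.6 there), with two corrections. First, the formula for $m_j$ printed in [10] has the indices of $g$ shifted by one. Second, the case where some $m_j$ vanishes is not excluded there, although $C_K$ is then undefined and the power of $n$ changes. Section 4 gives an example of both points. The next theorem covers the vanishing case.

### 1.2 The result for the other polygons

For $J\subset\{1,\dots,\kappa\}$, let $K_J\supset K$ be the intersection of the half-planes that contain $K$ and are bounded by the sides $j\in J$.

**Theorem 1.3.** *Let $K$ be any convex polygon. There is a set $I\subset\mathcal T$ with the following properties.*

*(i) $K_I$ and $K_{\mathcal T}$ are polygons of $\mathbf P^{\mathcal T}$, with $|I|$ and $|\mathcal T|$ sides, and $\mathsf{Dom}(K_I)=\mathsf{Dom}(K_{\mathcal T})=\mathsf{Dom}(K)$.*

*(ii) None of the numbers $m_j$ attached to $K_I$ vanishes.*

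*(iii) $\mathsf{Vol}_K(n)\sim\mathsf{Vol}_{K_{\mathcal T}}(n)\sim\rho_K\mathsf{Vol}_{K_I}(n)$, where $\rho_K\in(0,1]$ is the Gaussian probability given in (13). It equals $1$ when $I=\mathcal T$.*

*Consequently,*
$$\mathbb P_K(n)\sim\rho_K\,C_{K_I}\,\frac{e^{2n}}{4^n}\,\frac{\mathrm{AP}^*(K)^{3n}}{\mathsf{Area}(K)^n\,n^{2n+|I|/2}}.$$

The first equivalence in (iii) is Theorem 1.8 of [10].

### 1.3 Earlier work

Valtr [15, 16] computed $\mathbb P_K(n)$ for parallelograms and triangles. Bárány [2] found the limit of $n^2\mathbb P_K(n)^{1/n}$ for every convex body, and proved that $\mathsf{Dom}(K)$ is the limit shape of the points. Morin obtained the equivalent for regular polygons [9], then for general ones [10].

The proof in [10] derives the joint law of a circumscribed polygon and of the numbers of points in its corners from the convex chain formula of [4]. It then uses Bárány's limit shape theorem, a comparison with Poisson variables, and a uniform integrability estimate from [9]. Polygons outside $\mathbf P^{\mathcal T}$ require a further deformation argument, based on the semicontinuity of $\mathrm{AP}$. We need none of these steps. One convex minimization and one exact identity, both valid for every polygon, take their place.

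Several ingredients are borrowed.

* The coordinates of Section 1.4, and the use of the arithmetic–geometric mean inequality in Lemma 2.2, come from [9, 10].
* Coding a convex polygon by its unordered edges is the method of Valtr [15]. Exponential weights on edges, followed by a local limit theorem, were used by Sinai [13] for lattice polygonal lines.
* The minimization in Lemma 2.1 is a polygonal form of the problem that defines Petty's geominimal surface area [11]. See [3, 12] for related work on the maximal affine perimeter.
* Lemma 2.4 is a variant of Stone's local limit theorem [14]. We prove it by the Fourier argument found in Breiman [8].

### 1.4 The circumscribed polygon

Move the line of each side $j$ inwards by a signed distance $\ell_j$. By elementary trigonometry, the intersections of consecutive lines form a closed polygonal line with edges $c_j\tau_j$, where $c=r-L\ell$.

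For a compact convex set $S$, put $\ell_j(S)=\max_K\langle\nu_j,\cdot\rangle-\max_S\langle\nu_j,\cdot\rangle$. Then $S\subset K_J$ if and only if $\ell_j(S)\ge0$ for all $j\in J$. The lines moved by $\ell(S)$ bound a polygon circumscribed to $S$, with side lengths $c(S)=r-L\ell(S)$. If $q_j$ is a point of $S$ on the $j$th line, then
$$q_{j+1}-q_j=a_j\tau_j+b_j\tau_{j+1},\qquad a_j,b_j\ge0,\qquad c_j(S)=b_{j-1}+a_j. \tag{3}$$

The cones spanned by $\tau_j$ and $\tau_{j+1}$ tile the plane. For $u=a\tau_j+b\tau_{j+1}$ in the $j$th cone, let $X(u)\in\mathbb R_+^\kappa$ have coordinates $a,b$ in positions $j,j+1$, and zeros elsewhere. If $P$ is a convex polygon with counterclockwise edge vectors $u_1,\dots,u_n$, the edges between $q_j$ and $q_{j+1}$ lie in the $j$th cone. Hence (3) gives
$$c(P)=X(u_1)+\dots+X(u_n). \tag{4}$$

For $c\in\mathbb R^\kappa$, put $\sigma(c)=\sum_jc_j\tau_j$, so that $\sigma(X(u))=u$ and $\sigma(r)=0$. Translations do not change side lengths, and a solution of $L\ell=0$ is determined by two consecutive coordinates. Therefore
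$$\ker L=\{(\langle x,\nu_j\rangle)_j:\ x\in\mathbb R^2\}.$$
Since $L$ is symmetric, its image is $\ker\sigma$. On a translate of $\ker L$, we measure area by $dx=d\ell_\kappa\,d\ell_1/\sin\theta_\kappa$.

## 2. A random walk and the tangent case

In Sections 2.1 and 2.2, the polygon $K$ is arbitrary.

### 2.1 Weights on the sides and the quantity $\mathrm{AP}^*(K)$

For $\beta\in(0,\infty)^\kappa$, set
$$Z=\sum_j\frac{\sin\theta_j}{\beta_j\beta_{j+1}},\qquad g_j=\frac{\sin\theta_j}{Z\beta_j\beta_{j+1}},\qquad m=L\beta,\qquad \Psi(\beta)=\log Z+\langle\beta,r\rangle .$$
We shall see that for the right $\beta$, this notation agrees with (1) when $K\in\mathbf P^{\mathcal T}$.

**Lemma 2.1.** *The function $\Psi$ is strictly convex and attains its minimum on $\{\beta:L\beta\ge0\}$. At the minimizer, there is a vector $\ell^*\ge0$ such that for all $j$,*
$$m_j\ell_j^*=0,\qquad (r-L\ell^*)_j=\frac{g_{j-1}+g_j}{\beta_j}. \tag{5}$$

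*Proof.* The map $t\mapsto\log\sum_je^{t_j}$ is convex and strictly increasing in each variable. The functions $\log\sin\theta_j-\log\beta_j-\log\beta_{j+1}$ are convex, and on any segment one of them is strictly convex. So $\Psi$ is strictly convex.

The constraint set contains $(1,\dots,1)$, because $1/\sin\theta+\cot\theta>0$. For every $j$,
$$\Psi(\beta)\ge\log\sin\theta_j+(r_j\beta_j-\log\beta_j)+(r_{j+1}\beta_{j+1}-\log\beta_{j+1}).$$
So the sublevel sets of $\Psi$ are compact, and the minimum is attained. The constraints are linear, so the Karush–Kuhn–Tucker conditions give $\ell^*\ge0$ with $m_j\ell^*_j=0$ and $\nabla\Psi=L\ell^*$. Finally, $\partial_j\Psi=r_j-(g_{j-1}+g_j)/\beta_j$. ∎

From now on, $\beta$ is this minimizer, and $I=\{j:m_j>0\}$. Multiplying the second equation of (5) by $\beta_j$ and summing gives $\langle\beta,r\rangle=2$.

**Lemma 2.2.** *If $J\supset I$, then $K_J$ is a polygon with $|J|$ sides and $\mathsf{Dom}(K_J)=\mathsf{Dom}(K)$. Moreover, $\mathrm{AP}^*(K)^3=4Z$ and $\mathcal T=\{j:\ell_j^*=0\}\supset I$.*

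*Proof.* For a compact convex set $S\subset K_I$, we have
$$\langle\beta,c(S)\rangle=2-\langle m,\ell(S)\rangle\le2 .$$
This bounds the diameter of $S$, so $K_I$ is bounded. Thus $K_J$ is a polygon, whose sides extend the sides $j\in J$ of $K$.

With the notation of (3), the arc of $\partial S$ from $q_j$ to $q_{j+1}$ lies in a triangle of area
$$\tfrac12a_jb_j\sin\theta_j=\tfrac Z2\,g_j\,(\beta_ja_j)(\beta_{j+1}b_j).$$
Blaschke's bound and the arithmetic–geometric mean inequality give
$$\mathrm{AP}(S)\le(4Z)^{1/3}\sum_j\frac{g_j+\beta_ja_j+\beta_{j+1}b_j}3=(4Z)^{1/3}\,\frac{1+\langle\beta,c(S)\rangle}3\le(4Z)^{1/3}.$$

Now move the sides of $K$ inwards by $\ell^*$. By (5), we get a convex polygon inside $K$ whose $j$th side has length $g_{j-1}/\beta_j+g_j/\beta_j$. Cut each side into these two lengths, in this order, and join consecutive cutting points by parabola arcs tangent to the sides.

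These arcs bound a convex set $D\subset K$ with $\ell(D)=\ell^*$. Its $j$th triangle has area $Zg_j^3/2$, so $\mathrm{AP}(D)=(4Z)^{1/3}$. Since $D\subset K\subset K_J\subset K_I$, we conclude that $D=\mathsf{Dom}(K)=\mathsf{Dom}(K_J)$. ∎

### 2.2 An exact formula for $\mathsf{Vol}_K(n)$

The integral of $e^{-\langle\beta,X(u)\rangle}$ over the $j$th cone is $\sin\theta_j/(\beta_j\beta_{j+1})=Zg_j$. Let $\mathbf u,\mathbf u_1,\mathbf u_2,\dots$ be independent vectors with density $e^{-\langle\beta,X(u)\rangle}/Z$, and define
$$\mathbf R_N=\sum_{i=1}^N\big(r-X(\mathbf u_i)\big).$$

The vector $\mathbf u$ falls in the $j$th cone with probability $g_j$. Given this event, $\beta_jX_j(\mathbf u)$ and $\beta_{j+1}X_{j+1}(\mathbf u)$ are independent standard exponential variables. Hence $\mathbb E X_j(\mathbf u)=(g_{j-1}+g_j)/\beta_j$, and (5) says that
$$\mathbb E\,\mathbf R_1=L\ell^*. \tag{6}$$
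For $\zeta\neq0$, the variable $\langle\zeta,X(\mathbf u)\rangle$ has a density conditionally on at least one of the cones. So the characteristic function of $\mathbf R_1$ has modulus less than $1$ away from the origin. Let $\varphi$ be the centered Gaussian density with the covariance of $\mathbf R_1$.

For $y\in\mathbb R^\kappa$, the vector $y-X(\sigma(y))$ lies in $\ker\sigma$. Therefore
$$\Pi(y)=\{\ell:\ y=L\ell+X(\sigma(y))\}$$
is a translate of $\ker L$. For $J\supset I$, put
$$F_J(y)=e^{-\langle\beta,y\rangle}\,\mathsf{Area}\{\ell\in\Pi(y):\ \ell_j\ge0\text{ for all }j\in J\}.$$
The set being measured is cut out by half-planes with fixed directions and continuously varying positions. It is bounded because $K_J$ is. So $F_J$ is continuous.

**Proposition 2.3.** *For $J\supset I$, $n\ge3$ and $N=n-1$,*
$$\mathsf{Vol}_{K_J}(n)=\frac{Z^Ne^{2N}}{N^{2n}}\;\mathbb E\,F_J(\mathbf R_N).$$
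*As $n\to\infty$, the prefactor is equivalent to $Z^{n-1}e^{2n}n^{-2n}$.*

*Proof.* Given $z_1,\dots,z_n$ in convex position, let $u_i$ be the counterclockwise edge that leaves $z_i$, and let $z$ be the lowest vertex. Conversely, $n$ pairwise non-parallel vectors with sum zero, sorted by angle, are the edges of a convex polygon that is unique up to translation.

So, up to null sets, $(z_1,\dots,z_n)\mapsto(z,u_1,\dots,u_N)$ is a bijection from the tuples in convex position onto $(\mathbb R^2)^n$. Once the cyclic order and the index of the lowest vertex are fixed, this map and its inverse are linear with integer coefficients. It therefore preserves Lebesgue measure.

We apply this in the dilated polygon $NK_J$, measuring $\ell$ from the sides of $NK$. Fix $u_1,\dots,u_N$ and put $y=\sum_{i\le N}(r-X(u_i))$. The last edge is $u_n=\sigma(y)$. By (4), the polygon with these edges satisfies
$$L\ell=Nr-\sum_{i\le n}X(u_i)=y-X(\sigma(y)).$$
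As $z$ runs over the plane, $\ell$ runs over $\Pi(y)$, with $dz$ as area measure. Hence
$$N^{2n}\,\mathsf{Vol}_{K_J}(n)=\int e^{\langle\beta,y\rangle}F_J(y)\,du_1\cdots du_N .$$
It remains to note that $e^{\langle\beta,y\rangle}=e^{2N}\prod_{i\le N}e^{-\langle\beta,X(u_i)\rangle}$. ∎

### 2.3 The local limit theorem

Theorem 1.1 needs only the classical case $k=0$ of the next lemma. The extra coordinates serve in Section 3.

**Lemma 2.4.** *Let $(Y_N,W_N)$ be a centered random walk in $\mathbb R^d\times\mathbb R^k$. Assume that its step has finite variance and a characteristic function $\chi$ with $|\chi|<1$ away from the origin. Let $\phi$ be the centered Gaussian density with the covariance of the step.*

*Let $G_N,G$ be Borel functions with $|G_N(y,s)|\le Ce^{-\varepsilon|y|}$. Assume that for almost every $(y,s)$, we have $G_N(y_N,s_N)\to G(y,s)$ whenever $(y_N,s_N)\to(y,s)$. Then*
$$N^{d/2}\,\mathbb E\,G_N\big(Y_N,W_N/\sqrt N\big)\longrightarrow\iint G(y,s)\,\phi(0,s)\,dy\,ds .$$

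*Proof.* Let $H(t)=\prod_{i\le d}(1-|t_i|)_+^2$ and
$$h(y)=\int H(t)e^{i\langle t,y\rangle}dt=\prod_{i\le d}\frac{4(y_i-\sin y_i)}{y_i^3}.$$
The function $h$ is continuous, and lies between two positive multiples of $\prod_i(1+y_i^2)^{-1}$.

Let $\mu_N$ be the law of $(Y_N,W_N/\sqrt N)$ multiplied by $N^{d/2}h(y)$. Its Fourier transform at $(\xi,\eta)$ is
$$\int H\Big(\frac t{\sqrt N}-\xi\Big)\,\chi\Big(\frac t{\sqrt N},\frac\eta{\sqrt N}\Big)^Ndt\ \longrightarrow\ H(-\xi)\int\widehat\phi(t,\eta)\,dt .$$
Dominated convergence applies because $H$ has compact support and, on any given bounded set, $|\chi(\zeta)|\le e^{-\varepsilon|\zeta|^2}$ for some $\varepsilon>0$.

By Fourier inversion, the limit is the transform of $h(y)\phi(0,s)\,dy\,ds$. Lévy's theorem shows that $\mu_N$ converges weakly to this finite measure. The functions $G_N/h$ are uniformly bounded, and they inherit the convergence assumed of $G_N$. The extended continuous mapping theorem [6, Theorem 5.5] then gives the limit of $\int(G_N/h)\,d\mu_N$, which is the claim. ∎

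### Proof of Theorem 1.1

Let $K\in\mathbf P^{\mathcal T}$. By Lemma 2.2 and its proof, $\ell^*=0$ and $f_j=Z^{1/3}g_j$. Together with (5), this shows that $g,\beta,m$ are the quantities in (1). In particular $m\ge0$, and the definition of $g_j$ turns into (2).

Conversely, let $f$ be any positive solution of (2). Then $\beta_j=(f_{j-1}+f_j)/(r_j\sum_if_i)$ defines a critical point of $\Psi$, at which $Z^{1/3}g=f$. A strictly convex function has at most one critical point, so $f$ is unique.

Assume now that all $m_j$ are positive, and write $F=F_{\{1,\dots,\kappa\}}$. For $\ell\in\Pi(y)$,
$$\langle\beta,y\rangle=\langle m,\ell\rangle+\langle\beta,X(\sigma(y))\rangle. \tag{7}$$
If moreover $\ell\ge0$, this gives $|\ell|+|y|\le C\langle\beta,y\rangle$. Hence
$$F(y)\le C\langle\beta,y\rangle^2e^{-\langle\beta,y\rangle}\le Ce^{-\varepsilon|y|}\qquad\text{wherever }F(y)\ne0 .$$
The walk is centered by (6). So Proposition 2.3 and Lemma 2.4 give
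$$\mathsf{Vol}_K(n)\sim\frac{Z^{n-1}e^{2n}}{n^{2n+\kappa/2}}\;\varphi(0)\int F. \tag{8}$$
Only the two constants remain to be computed.

**The integral of $F$.** It is an integral with respect to $dy\,d\ell_\kappa\,d\ell_1/\sin\theta_\kappa$. First replace $(y_{\kappa-1},y_\kappa)$ by $u=\sigma(y)$, which contributes a factor $1/\sin\theta_{\kappa-1}$. Then replace $(y_1,\dots,y_{\kappa-2})$ by $(\ell_2,\dots,\ell_{\kappa-1})$, using $y_j=(L\ell)_j+X_j(u)$. This substitution is triangular, with diagonal entries $1/\sin\theta_j$ for $j\le\kappa-2$. By (7),
$$\int F=\frac1{\prod_j\sin\theta_j}\int_{\mathbb R^2}e^{-\langle\beta,X(u)\rangle}du\int_{\mathbb R_+^\kappa}e^{-\langle m,\ell\rangle}d\ell=\frac Z{\prod_jm_j\sin\theta_j}. \tag{9}$$

**The value of $\varphi(0)$.** Conditioning on the cone of $\mathbf u$ shows that $(\beta_jX_j(\mathbf u))_j$ has the same covariance as $(\mathbf x_{j-1}+\mathbf x_j+\mathbf y_j)_j$. Here $\mathbf x$ is the centered Gaussian vector with the multinomial covariance $\mathrm{diag}(g)-gg^{\top}$. The $\mathbf y_j$ are centered Gaussian variables of variance $g_{j-1}+g_j$, independent of each other and of $\mathbf x$.

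We have $\sum_j\mathbf x_j=0$, and $(\mathbf x_1,\dots,\mathbf x_{\kappa-1})$ has density $(2\pi)^{-(\kappa-1)/2}\prod_{j\le\kappa}g_j^{-1/2}e^{-x_j^2/(2g_j)}$. Conditioning on $\mathbf x$, we get
$$\varphi(0)=\prod_j\frac{\beta_j}{\sqrt{g_j(g_{j-1}+g_j)}}\int_{\mathbb R^{\kappa-1}}\frac{e^{-Q(x)/2}}{(2\pi)^{\kappa-1/2}}\,dx=\frac1{(2\pi)^{\kappa/2}\sqrt{\mathsf d_K}}\prod_j\frac1{r_j\sqrt{w_j}}. \tag{10}$$

Inserting (9), (10) and $Z=\mathrm{AP}^*(K)^3/4$ into (8) proves the theorem. ∎

## 3. General case

We apply the same formula to an arbitrary $K$. The only change is that $F_J$ does not decay in the directions that correspond to the sides outside $I$.

### Proof of Theorem 1.3

Part (i) follows from Lemma 2.2.

**1. Splitting the walk.** Let $U=\{s\in\mathbb R^\kappa:\ s_j=0\text{ for all }j\in I\}$, which contains $\ell^*$. The normals $\nu_j$, $j\in I$, span the plane, so $L$ is injective on $U$. Thus $V=(LU)^\perp$ has dimension $|I|$, and $(y,s)\mapsto y+Ls$ is an isomorphism from $V\times U$ to $\mathbb R^\kappa$. By (6),
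$$\mathbf R_N=Y_N+L(N\ell^*+W_N),$$
where $(Y_N,W_N)$ is a centered walk in $V\times U$ that satisfies the assumptions of Lemma 2.4.

Let $J\supset I$ and $s\in U$. Since $\sigma(Ls)=0$ and $\langle\beta,Ls\rangle=\langle m,s\rangle=0$, we have
$$F_J(y+Ls)=e^{-\langle\beta,y\rangle}\,\mathsf{Area}\{\ell\in\Pi(y):\ \ell_j\ge-s_j\text{ for all }j\in J\}\le F_I(y), \tag{11}$$
with equality if $J=I$.

**2. Decay along $V$.** Let $y\in V$, and let $\ell\in\Pi(y)$ satisfy $\ell_j\ge0$ for $j\in I$. Write $\ell=\ell'+\ell''$, with $\ell'$ supported on $I$ and $\ell''\in U$. By (7), $|\ell'|+|X(\sigma(y))|\le C\langle\beta,y\rangle$. Since
$$y-L\ell''=L\ell'+X(\sigma(y)),$$
the isomorphism above yields $|y|+|\ell|\le C\langle\beta,y\rangle$. As before, it follows that $F_I(y)\le Ce^{-\varepsilon|y|}$ on $V$. Moreover $\int_VF_I>0$, because $F_I$ is continuous, invariant under $LU$, and positive at $L(1,\dots,1)$.

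**3. The limit.** Put $G_N(y,s)=F_J\big(y+L(N\ell^*+\sqrt N s)\big)$. Let $(y_N,s_N)\to(y,s)$, with $s_j\ne0$ for all $j\notin I$. For such $j$, the number $N\ell_j^*+\sqrt N(s_N)_j$ tends to $-\infty$ if $j\in\mathcal T$ and $s_j<0$, and to $+\infty$ otherwise. The vectors $\ell$ counted in (11) remain bounded, by Step 2. Therefore
$$G_N(y_N,s_N)\longrightarrow F_I(y)\,\mathbf 1\{s_j>0\text{ for all }j\in(J\cap\mathcal T)\setminus I\}.$$

Let $\mathbf s$ be the centered Gaussian vector in $U$ whose density is proportional to $\varphi(Ls)$. Proposition 2.3 and Lemma 2.4 give a constant $A\in(0,\infty)$, independent of $J$, such that
$$\mathsf{Vol}_{K_J}(n)\sim A\;\mathbb P\big(\mathbf s_j>0\text{ for all }j\in(J\cap\mathcal T)\setminus I\big)\;\frac{Z^ne^{2n}}{n^{2n+|I|/2}}. \tag{12}$$
Taking $J=\{1,\dots,\kappa\}$, $J=\mathcal T$ and $J=I$ proves (iii), with
$$\rho_K=\mathbb P\big(\mathbf s_j>0\text{ for all }j\in\mathcal T\setminus I\big)>0. \tag{13}$$

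**4. The polygon $K_I$.** Estimate (12) holds for every polygon. Apply it to $K_I$, with its own data $Z'$ and $I'$ and with $J$ the set of all its sides. Comparing with (12) for $K$ and $J=I$ gives $Z'=Z$, and then $|I'|=|I|$. So $I'$ contains every side of $K_I$, which is (ii). Theorem 1.1 now applies to $K_I$ and gives the final formula. ∎

## 4. Computing $\mathsf{Dom}(K)$, and a borderline example

By Lemmas 2.1 and 2.2, the sets $\mathsf{Dom}(K)$, $\mathcal T$ and $I$ can be read from a single convex program in $\kappa$ variables. This replaces the search over subsets of sides in [10, Section 4].

As an example, let $K$ be the trapezoid with vertices $(\frac14,0)$, $(1,0)$, $(0,1)$, $(0,\frac14)$. Conditions (5) hold with $\ell^*=0$ and
$$\beta=\Big(\tfrac23,\tfrac{\sqrt2}3,\tfrac23,\tfrac{2\sqrt2}3\Big),\qquad g=\Big(\tfrac13,\tfrac13,\tfrac16,\tfrac16\Big),\qquad m=(2,\,2\sqrt2,\,2,\,0).$$
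So all four sides are tangent to $\mathsf{Dom}(K)$, but $I=\{1,2,3\}$ and $K_I$ is a triangle. Here $\rho_K=\frac12$, and therefore
$$\mathsf{Vol}_K(n)\sim\tfrac12\,\mathsf{Vol}_{K_I}(n).$$
The power of $n$ is thus $n^{-2n-3/2}$, not $n^{-2n-2}$. With the indices as printed in [10], one would find $m_4=-2\sqrt2/3$ and a negative constant $C_K$. These are the two points raised in Remark 1.2.
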